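\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cN}{\mathcal N}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ind}[2]{[#1:#2]}
\title[The Herzog--Sch\"onheim conjecture for solvable groups]
{A short proof of the Herzog--Sch\"onheim conjecture for solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Herzog and Sch\"onheim conjectured that a group cannot be partitioned into
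finitely many, and at least two, cosets of pairwise different indices.
Menon recently proved this for solvable groups. His argument depends on the
largest prime divisor $p$ of the group order, and needs a delicate separate
analysis for $p=7$. We give a short proof that uses a single count for all
primes. We count the indices divisible by $p$ apart from the others, and
show that whatever room the latter occupy in a suitable quotient is partly
lost to the former. The numerical inequality that remains is checked by
hand.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A theorem of Davenport, Mirsky, Newman and Rado, answering a question of
Erd\H{o}s, says that $\mathbb Z$ is not a disjoint union of finitely many
residue classes with different moduli greater than $1$. In 1974 Herzog and
Sch\"onheim \cite{HS} asked for the same conclusion in every group.

\begin{conjecture}[Herzog--Sch\"onheim]\label{conj:HS}
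Suppose that a group $G$ is a disjoint union
\begin{equation}\label{eq:partition}
 G=\bigsqcup_{i=1}^k g_iH_i,\qquad k\geq2,
\end{equation}
of left cosets of subgroups $H_i$. Then the indices $d_i=\ind G{H_i}$ are
not pairwise distinct.
\end{conjecture}

The cosets in \eqref{eq:partition} will be called \emph{parts}. Berger,
Felzenbaum and Fraenkel settled the conjecture for finite nilpotent groups
\cite{BFF86} and then for pyramidal groups \cite{BFF87}. Sun \cite{Sun}
treated subnormal $H_i$, and also finite solvable groups with a normal Sylow
subgroup for the largest prime. Further cases are in \cite{GS,MS,GM}. The
following theorem is due to Menon \cite[Theorem~1.2]{Menon}, whose proof is
the only earlier one we know. Our purpose is to give a simpler one.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj:HS} holds for every solvable group, finite or infinite.
\end{theorem}

\subsection*{The idea}
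For a prime $p$ and a prime $q<p$, let $m_q=q^{\ord_p(q)}$ be the least
power of $q$ that exceeds $1$ and is congruent to $1$ modulo $p$. With $q$
running over primes, as it does throughout, set
\begin{equation}\label{eq:constants}
 \Pi_p=\prod_{q<p}\frac q{q-1},\qquad
 S_p=\sum_{q<p}\frac1{m_q},\qquad
 C_p=\Pi_p\bigl(1+(p-1)S_p\bigr).
\end{equation}
Let $p$ be the largest prime dividing the order of a finite solvable
counterexample. The main count in \cite[Proposition~5.1]{Menon} gives a
contradiction when $C_p<p-1$. This condition fails for $p=2,3,7$. Menon
removes the first two primes by properties of a minimal counterexample, and
the third by a long argument on overlaps of sets of exponent vectors.

We show that $C_p\leq p$ is already enough, and this holds for every prime:
for instance $C_2=1$, $C_3=3$ and $C_7\approx6.59$. The gain comes from
measuring how much room the parts of index prime to $p$ take up. If they
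take up little, they contribute little. If they take up much, then many
indices divisible by $p$ cannot occur.

\subsection*{How the proof works}
We may take $G$ finite. Let $F$ be generated by the elements of $p$-power
order, and discard the parts that are unions of $F$-cosets. The remaining
parts fill a proportion $\nu>0$ of $G$, and their images fill the same
proportion of $G/F$. Among them, those of index prime to $p$ have images
filling a proportion $\omega\leq\nu$ of $G/F$. Assume that the indices are
distinct.

\emph{Step 1: indices prime to $p$.} Each of these is divisible by some
$m_q$, in a way that lets us bound their reciprocal sum by
$\Pi_pS_p\,\omega$.

\emph{Step 2: indices divisible by $p$.} The evident bound for their
reciprocal sum is $\Pi_p\nu/(p-1)$. Because cosets of coprime index always
meet, it improves to $(\Pi_p\nu-\omega)/(p-1)$, and the inequality is
strict.

\emph{Step 3: comparison.} The two sums add up to $\nu$. But the total of
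the two bounds is linear in $\omega$, and is at most $\nu$ both at
$\omega=0$ and at $\omega=\nu$.

The framework is Menon's: the subgroup $F$, the factorization of the
indices, the use of Sun's bound in $G/F$, and the divisibility by $m_q$ all
come from \cite{Menon}. So does the idea of examining minimal quotient
indices, which he applies to parts of local index $7$ or $8$
\cite[Section~6]{Menon}. What is new here is the count with two parameters
in Proposition~\ref{prop:count}, which takes the place of all three of his
cases, and the short estimate in Lemma~\ref{lem:numeric}. We prove
everything we need, including Sun's bound, apart from textbook group theory
and the finiteness of the indices in \eqref{eq:partition}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Two standard facts}

\begin{lemma}\label{lem:coprime}
If subgroups $K,K'$ of a finite group $F$ have coprime indices, then
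$xK\cap yK'\neq\varnothing$ for all $x,y\in F$.
\end{lemma}
\begin{proof}
Both indices divide $\ind F{K\cap K'}$, hence so does their product. Thus
$|KK'|=|K||K'|/|K\cap K'|\geq|F|$. Writing $x^{-1}y=ab$ with $a\in K$ and
$b\in K'$, we get the common element $xa=yb^{-1}$.
\end{proof}

\begin{lemma}\label{lem:finite}
It suffices to prove Theorem~\ref{thm:main} when $G$ is finite and no
nontrivial normal subgroup of $G$ lies in all the $H_i$.
\end{lemma}
\begin{proof}
In a partition of any group into finitely many left cosets, all the
subgroups have finite index \cite[Theorem~1]{KZ}. So the kernel $N$ of the
action of $G$ on the disjoint union of the sets $G/H_i$ has finite index. It
is the largest normal subgroup lying in all the $H_i$. The images of the
parts partition $G/N$ and have the same indices.
\end{proof}

\subsection{Weights and Sun's bound}
Fix a prime $p$ and write $\Pi=\Pi_p$. Let $\cN$ be the set of positive
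integers with no prime factor $\geq p$. The \emph{weight} of
$E\subseteq\cN$ is $W(E)=\sum_{n\in E}1/n$. Then $W(\cN)=\Pi$, and
\begin{equation}\label{eq:weights}
 W(mE)=\frac{W(E)}m\quad(m\in\cN),\qquad W(E\cN)\leq\Pi\,W(E),
\end{equation}
where $E\cN=\{en:e\in E,\ n\in\cN\}$.

Let $L$ be a finite group with $|L|\in\cN$. For $X\subseteq L$ define
\[
 U(X)=\{n\in\cN:\ X\text{ contains a left coset of a subgroup whose index
 in }L\text{ divides }n\}.
\]
This set is closed under multiplication by elements of $\cN$.

\begin{lemma}[Sun's bound]\label{lem:sun}
If $L$ is solvable and $|L|\in\cN$, then every $X\subseteq L$ satisfies
\[
 W(U(X))\leq\Pi\,\frac{|X|}{|L|}.
\]
\end{lemma}
\begin{proof}
We use induction on $|L|$. If $L=1$, then $U(\varnothing)=\varnothing$ and
$U(L)=\cN$, so equality holds. Otherwise let $N\lhd L$ have prime index $q$,
with cosets $t_1N,\ldots,t_qN$. Put $U_j=U(t_j^{-1}X\cap N)$, formed in the
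group $N$, and let $I=\bigcap_jU_j$ and $V=\bigcup_jU_j$.

Take $n\in U(X)$, say $xK\subseteq X$ with $\ind LK\mid n$. If $KN=L$, then
$xK$ meets every $t_jN$ in a coset of $K\cap N$, and
$\ind N{K\cap N}=\ind LK$, so $n\in I$. If not, then $K\leq N$, the coset
$xK$ lies in one $t_jN$, and $\ind NK=\ind LK/q$, so $n\in qV$. As
$qI\subseteq I$, it follows that $U(X)\subseteq I\cup q(V\setminus I)$. An
element of $I$ lies in all $q$ of the sets $U_j$, and an element of
$V\setminus I$ lies in at least one. Therefore
\[
 W(U(X))\leq W(I)+\frac{W(V\setminus I)}q
 \leq\frac1q\sum_{j=1}^qW(U_j)
 \leq\frac\Pi q\sum_{j=1}^q\frac{|X\cap t_jN|}{|N|}
 =\Pi\,\frac{|X|}{|L|}.\qedhere
\]
\end{proof}

This lemma combines Theorem~3.1 and Lemma~3.4 of \cite{Sun}; the pyramidal
case goes back to \cite{BFF87}. The proof above is Sun's induction, carried
out directly on reciprocal sums.

\section{Quotient and local indices}\label{sec:local}

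From now on $G$ is a finite solvable group with a partition
\eqref{eq:partition}, and $p$ is the largest prime dividing $|G|$. Let $F$
be the subgroup generated by the \emph{$p$-elements} of $G$, that is, the
elements of $p$-power order. It is normal and contains a Sylow
$p$-subgroup. Hence $F\neq1$, and the order of $L=G/F$ lies in $\cN$.

\begin{definition}[{following \cite[Section~3]{Menon}}]\label{def:local}
The \emph{quotient index} of the $i$th part is $h_i=\ind G{H_iF}$, and its
\emph{local index} is $\ell_i=\ind F{H_i\cap F}$. Thus $d_i=h_i\ell_i$ and
$h_i\in\cN$. The image of the part in $L$ is a coset $X_i$ of index $h_i$.
We set
\[
 J=\{i:\ell_i>1\},\qquad X=\bigcup_{i\in J}X_i,\qquad \nu=\frac{|X|}{|L|}.
\]
\end{definition}

\begin{lemma}\label{lem:local}
With this notation:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\sum_{i\in J}1/d_i=\nu$;
\item if $i\neq j$ and $\gcd(\ell_i,\ell_j)=1$, then
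$X_i\cap X_j=\varnothing$;
\item if $i\in J$ and $p\nmid\ell_i$, then $m_q\mid\ell_i$ for some prime
$q<p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $i\notin J$ we have $F\leq H_i$, so the $i$th part is a union of
$F$-cosets. The complement of all these parts is then also a union of
$F$-cosets. It is the union of the parts with $i\in J$, so it equals the
preimage of $X$. Now compare sizes.

(b) Suppose that both parts meet a coset $yF$. Multiplying the two
intersections on the left by $y^{-1}$ gives disjoint cosets of $H_i\cap F$
and $H_j\cap F$ in $F$. This contradicts Lemma~\ref{lem:coprime}.

(c) Choose a maximal subgroup $M$ of $F$ containing $H_i\cap F$, and let
$\Gamma$ be the primitive permutation group that $F$ induces on $F/M$. Since
$\Gamma$ is solvable, a minimal normal subgroup $V$ of $\Gamma$ is
elementary abelian, of order $q^c$ say, and $V$ is transitive by
primitivity. A transitive abelian permutation group is regular and is its
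own centralizer. Hence $\ind FM=q^c$, and $\Gamma/V$ embeds in $\GL(c,q)$.
As $q^c\mid\ell_i$, we have $q<p$. The group $\Gamma$ is nontrivial and
generated by $p$-elements, so $p$ divides $|\Gamma|$, and therefore also
\[
 |\GL(c,q)|=q^{c(c-1)/2}\prod_{f=1}^c(q^f-1).
\]
Thus $\ord_p(q)\leq c$, which gives $m_q\mid q^c\mid\ell_i$.
\end{proof}

These facts appear in Lemmas~3.2, 6.1 and~4.2 of \cite{Menon},
respectively.

\section{One count for all primes}\label{sec:count}

\begin{proposition}\label{prop:count}
If $J\neq\varnothing$ and the indices $d_i$, $i\in J$, are pairwise
distinct, then $C_p>p$.
\end{proposition}
\begin{proof}
Since $p\nmid h_i$, the prime $p$ divides $d_i$ exactly when it divides
$\ell_i$. Put
\[
 A=\{i\in J:p\nmid\ell_i\},\qquad Y=\bigcup_{i\in A}X_i\subseteq X,\qquad
 \omega=\frac{|Y|}{|L|},
\]
so that $0\leq\omega\leq\nu$. The set $A$ may be empty.

\smallskip\noindent\emph{Step 1: indices prime to $p$.}
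Let $i\in A$. Then $h_i\in U(Y)$ and $\ell_i\in\cN$. By
Lemma~\ref{lem:local}(c), $d_i=h_i\ell_i$ lies in $m_qU(Y)$ for some $q<p$.
The $d_i$ are distinct, so \eqref{eq:weights} and Lemma~\ref{lem:sun} give
\begin{equation}\label{eq:first}
 \sum_{i\in A}\frac1{d_i}\leq\sum_{q<p}\frac{W(U(Y))}{m_q}
 \leq\Pi S_p\,\omega.
\end{equation}

\smallskip\noindent\emph{Step 2: indices divisible by $p$.}
For $i\in J$ let $n_i$ be the largest divisor of $d_i$ prime to $p$. It is a
multiple of $h_i$ lying in $\cN$, so $n_i\in U(X)$. Set
\[
 D=\{n_i:i\in J\},\qquad E=U(X)\setminus D.
\]

Let $e$ be an element of $U(X)$ that is minimal under divisibility. We claim
that $e\in E$ or $e\in U(X\setminus Y)$. Suppose that $e\notin E$, say
$e=n_i$. Since $h_i\in U(X)$ divides $n_i$, minimality forces $n_i=h_i$.
Hence $\ell_i>1$ is a power of $p$. In particular $i\notin A$, and $\ell_i$
is coprime to $\ell_j$ for every $j\in A$. By Lemma~\ref{lem:local}(b) we
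have $X_i\subseteq X\setminus Y$, and so $e=h_i\in U(X\setminus Y)$, as
claimed.

Every element of $U(X)$ is a multiple of a minimal one. The claim therefore
shows that $U(X)\subseteq U(X\setminus Y)\cup E\cN$, and
Lemma~\ref{lem:sun} and \eqref{eq:weights} yield
\[
 W(U(X))\leq\Pi(\nu-\omega)+\Pi\,W(E).
\]
Using this lower bound for $W(E)$, and then $W(U(X))\leq\Pi\nu$, we obtain
\[
 W(D)=W(U(X))-W(E)\leq\Bigl(1-\frac1\Pi\Bigr)W(U(X))+\nu-\omega
 \leq\Pi\nu-\omega.
\]
The indices $d_i$ with $i\in J\setminus A$ are finitely many distinct
members of the set $\{p^an:a\geq1,\ n\in D\}$, which is infinite because
$D\neq\varnothing$. Consequently
\begin{equation}\label{eq:second}
 \sum_{i\in J\setminus A}\frac1{d_i}<\frac{W(D)}{p-1}
 \leq\frac{\Pi\nu-\omega}{p-1}.
\end{equation}

\smallskip\noindent\emph{Step 3: comparison.}
By Lemma~\ref{lem:local}(a), the left sides of \eqref{eq:first} and
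\eqref{eq:second} add up to $\nu$. Multiplying by $p-1$ gives
\[
 (p-1)\nu<\Pi\nu-\omega+(p-1)\Pi S_p\,\omega
 =\Pi(\nu-\omega)+(C_p-1)\omega.
\]
Now $\Pi\leq\prod_{n=2}^{p-1}\frac n{n-1}=p-1$. If $C_p\leq p$, the right
side would be at most $(p-1)(\nu-\omega)+(p-1)\omega=(p-1)\nu$, which is
absurd.
\end{proof}

\begin{lemma}\label{lem:numeric}
Every prime $p$ satisfies $C_p\leq p$.
\end{lemma}
\begin{proof}
For $p\leq13$ this is read off from the following table.
\begin{center}
\begin{tabular}{cclcc}
\toprule
$p$ & $\Pi_p$ & the numbers $m_q$ & $(p-1)S_p$ at most & $C_p$ at most\\
\midrule
$2$  & $1$     & none                            & $0$   & $1$\\
$3$  & $2$     & $2^2$                           & $1/2$ & $3$\\
$5$  & $3$     & $2^4,\ 3^4$                     & $1/3$ & $4$\\
$7$  & $15/4$  & $2^3,\ 3^6,\ 5^6$               & $4/5$ & $27/4$\\
$11$ & $35/8$  & $2^{10},\ 3^5,\ 5^5,\ 7^{10}$   & $1$   & $35/4$\\
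$13$ & $77/16$ & $2^{12},\ 3^3,\ 5^4,\ 7^{12},\ 11^{12}$ & $1$ & $77/8$\\
\bottomrule
\end{tabular}
\end{center}

In general, $m_q-1$ is divisible by the coprime numbers $p$ and $q-1$, so
$m_q>p(q-1)$. Hence
\[
 C_p\leq\Pi_pT_p,\qquad\text{where}\quad T_p=1+\sum_{q<p}\frac1{q-1}.
\]
We show by induction that $\Pi_pT_p\leq p$ for all primes $p\geq17$. First,
$\Pi_{17}T_{17}=\frac{1001}{192}\cdot\frac{31}{10}<17$. Suppose that the
inequality holds for a prime $p\geq17$. Let $p'$ be the next prime, and put
$x=1/(p-1)$. Then $\Pi_{p'}=(1+x)\Pi_p$, and $T_{p'}=T_p+x\leq(1+x/3)T_p$
because $T_p\geq3$. Therefore
\[
 \Pi_{p'}T_{p'}\leq p(1+x)\Bigl(1+\frac x3\Bigr)
 \leq p\Bigl(1+\frac{3x}2\Bigr)\leq p+2\leq p'.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:finite} we may assume that $G$ is finite and that no
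nontrivial normal subgroup lies in all the $H_i$. Since $k\geq2$, the group
$G$ is nontrivial, so $p$ and $F$ are defined as in
Section~\ref{sec:local}. The nontrivial normal subgroup $F$ fails to lie in
some $H_i$, which means that $J\neq\varnothing$. If the indices were
pairwise distinct, Proposition~\ref{prop:count} would give $C_p>p$, contrary
to Lemma~\ref{lem:numeric}.
\end{proof}

\begin{remark}
As in \cite{Menon}, solvability enters only through Sun's bound for $G/F$
and through the affine structure of the primitive quotients of $F$ in
Lemma~\ref{lem:local}(c). We make no claim about nonsolvable groups.
\end{remark}

\end{document}
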